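# Radial symmetry for the fractional Laplacian from one inequality and the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Felmer–Wang theorem on radial symmetry of positive solutions of $(-\Delta)^\alpha u=f(u)+g$ in a ball. Where the difference between $u$ and its reflection attains its maximum $M$, the fractional Laplacian of that difference is at least of order $M^{1/(1+2\alpha)}$. The equation makes it at most of order $M$. So $M$ cannot be small and positive, and by continuity it vanishes. The same argument covers some Hölder nonlinearities, as well as Felmer and Wang's theorems for systems and for $\mathbb R^N$.

## 1. The theorem, earlier proofs, and what is new

Let $0<\alpha<1$, $B_R=\{x\in\mathbb R^N:|x|<R\}$, and

$$(-\Delta)^\alpha u(x)=\mathrm{P.V.}\int_{\mathbb R^N}(u(x)-u(y))K(x-y)\,dy,\qquad K(y)=|y|^{-N-2\alpha}.$$

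As in [FW], a *classical solution* is a continuous function on $\mathbb R^N$ for which this principal value exists, and the equation holds, at each point of the domain. We use no further regularity. Put

$$\theta=\frac1{1+2\alpha}\in(0,1).$$

**Theorem 1.** *Let $g$ be radial and nonincreasing in $|x|$, and let $u$ be a classical solution of*

$$(-\Delta)^\alpha u=f(u)+g\ \text{ in }B_1,\qquad u>0\ \text{ in }B_1,\qquad u=0\ \text{ outside }B_1.$$

*Suppose that, for some $L>0$ and $\beta>\theta$,*

$$f(t)-f(s)\le L(t-s)^\beta\qquad\text{for }0<s\le t\le\max u. \tag{1}$$

*Then $u$ is radial and strictly decreasing in $|x|$ in $B_1$.*

A locally Lipschitz $f:[0,\infty)\to\mathbb R$ satisfies (1) with $\beta=1$. This case is the main theorem of Felmer and Wang [FW, Theorem 1.1]. Sections 2 and 3 contain the whole proof. Section 4 proves the other two theorems of their introduction.

### Earlier proofs

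Comparing a solution with its reflections is the moving plane method of Alexandrov, Serrin, Gidas–Ni–Nirenberg [GNN] and Berestycki–Nirenberg [BN]. Felmer and Wang combine it with a truncation and the nonlocal Aleksandrov–Bakelman–Pucci estimate of Guillen and Schwab [GS]. Jarohs and Weth [JW] treat weak solutions and more general kernels, using maximum principles for antisymmetric functions.

The simplest proof I know is the direct method of Chen, Li and Li [CLL]. It linearizes the equation and evaluates the operator at an extremum. It then has five steps:

1. Prove a maximum principle for narrow regions.
2. Apply it to start the plane moving.
3. At the critical position, obtain a strict inequality from a strong maximum principle.
4. Make that inequality uniform on a compact subset and perturb the plane.
5. Apply the narrow region principle to the remaining set.

### What is new

We replace this scheme by one sublinear lower bound, inequality (3) below, and the intermediate value theorem. There is no linearized equation, starting argument, critical position, or splitting into a compact and a narrow part. Strict monotonicity comes from the same inequality. No result from the literature is used.

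The Hölder case shows that the mechanism is different. For $\beta<1$ the linearized coefficient may be unbounded, so the narrow region and small volume principles of these papers do not apply as stated. Our proof is the same for every $\beta>\theta$.

Several ingredients have precedents. Folding the integral across the plane is standard [FW, JW, CLL], and the first term in (2) is the one behind the narrow region principle of [CLL]. A term linear in the distance to the plane appears, in limiting form, in the boundary estimate of Chen and Li [CL]. Eliminating a length scale to get a nonlinear lower bound is in the spirit of Constantin and Vicol [CV]. The contribution here is to combine the two terms into (3) and deduce symmetry directly. My account of the literature is from memory, and the claim of novelty is to the best of my knowledge.

## 2. The inequality

Let $u:\mathbb R^N\to\mathbb R$ be continuous and tend to $0$ at infinity. Fix $R>0$. Write $x=(x_1,x')$ and $t^+=\max(t,0)$, and set

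$$H_\lambda=\{x_1>\lambda\},\qquad x^\lambda=(2\lambda-x_1,x'),\qquad w_\lambda(x)=u(x)-u(x^\lambda),$$

$$M(\lambda)=\sup_{x_1\ge\lambda}w_\lambda(x),\qquad m(\lambda)=\int_{B_R}(\lambda-z_1)^+\,w_\lambda(z)^+\,dz .$$

Thus $M$ measures the worst failure of the inequality $u(x)\le u(x^\lambda)$ on $H_\lambda$, while $m$ measures the margin by which it holds at other points.

The function $w_\lambda$ vanishes on $\partial H_\lambda$ and at infinity. Hence $M(\lambda)\ge0$, and $M(\lambda)$ is attained in $H_\lambda$ if it is positive. Both $m$ and $M$ are continuous because $u$ is uniformly continuous. For $M$, this is seen by writing

$$M(\lambda)=\sup_{t\ge0,\ x'}\,[u(\lambda+t,x')-u(\lambda-t,x')].$$

**Lemma.** *Suppose that $x\in B_R\cap H_\lambda$, that $w_\lambda(x)=M(\lambda)$, and that both terms of*

$$D=(-\Delta)^\alpha u(x)-(-\Delta)^\alpha u(x^\lambda)$$

*exist. Write $d=x_1-\lambda$, $M=M(\lambda)$ and $m=m(\lambda)$. Then*

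$$D\ge aMd^{-2\alpha}+b\,m\,d, \tag{2}$$

*where $a=a(N,\alpha)>0$ and $b=b(N,\alpha,R)>0$. If $m>0$, then, with $c=\min(a,b)$,*

$$D>c\,M^\theta m^{1-\theta}. \tag{3}$$

**Proof.** Write $w=w_\lambda$. Since reflection is an isometry,

$$D=\mathrm{P.V.}\int_{\mathbb R^N}(M-w(y))K(x-y)\,dy.$$

The integrand is nonnegative on $H_\lambda$ and integrable on its complement. By monotone convergence, this is therefore an ordinary convergent integral. On $H_\lambda$ substitute $y=z^\lambda$ and use $w(z^\lambda)=-w(z)$. Regrouping gives

$$D=2M\int_{z_1<\lambda}K(x-z)\,dz+\int_{z_1<\lambda}(M+w(z))\,\big[K(x-z^\lambda)-K(x-z)\big]\,dz .$$

By scaling, the first term equals $aMd^{-2\alpha}$, where $a=2\int_{y_1>1}K(y)\,dy$.

In the second term, $M+w(z)\ge w(z)^+$, since $M\ge0$ and $M\ge w(z^\lambda)=-w(z)$. The bracket is positive because

$$|x-z|^2-|x-z^\lambda|^2=4d(\lambda-z_1)>0 .$$

For $z\in B_R$ both squares are at most $4R^2$. The mean value theorem for $t\mapsto t^{-p}$, with $p=N/2+\alpha$, then bounds the bracket below by $b\,d(\lambda-z_1)$, where $b=4p(4R^2)^{-p-1}$. This proves (2).

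For (3), use $X+Y>X^\theta Y^{1-\theta}$, valid for $X\ge0$ and $Y>0$, with $X=Md^{-2\alpha}$ and $Y=md$. The powers of $d$ cancel because $2\alpha\theta=1-\theta$. ∎

## 3. Proof of Theorem 1

Take $R=1$. For $0<\lambda\le R$, the hypotheses give three facts.

**(a)** *$m(\lambda)>0$.* The nonempty open cap $B_1\cap\{z_1<\lambda-1\}$ is reflected outside $B_1$, so $w_\lambda=u>0$ on it.

**(b)** *If $M(\lambda)>0$, it is attained in $B_R\cap H_\lambda$.* At a maximum point, $u(x)>u(x^\lambda)\ge0$, so $x\in B_1$.

**(c)** *If $M(\lambda)$ is attained at $x\in B_R\cap H_\lambda$, then $D\le LM(\lambda)^\beta$.* Since $|x^\lambda|<|x|<1$, the equation holds at both points and $g(x)\le g(x^\lambda)$. Subtract the two equations and use (1).

In the situation of (c), inequality (3) gives $cM^\theta m^{1-\theta}<LM^\beta$, which in particular excludes $M=0$. Therefore

$$M(\lambda)\text{ is attained in }B_R\cap H_\lambda\quad\Longrightarrow\quad Q(\lambda):=\frac{M(\lambda)^{\beta-\theta}}{m(\lambda)^{1-\theta}}>\frac cL. \tag{4}$$

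By (a), $Q$ is continuous on $(0,R]$. By (b) and (4), it takes no value in $(0,c/L]$. Also $Q(R)=0$ by (b), since $B_R\cap H_R$ is empty. The intermediate value theorem gives $Q\equiv0$.

So $M(\lambda)=0$, and by (4) this value is not attained in $B_R\cap H_\lambda$. That is,

$$u(x)<u(x^\lambda)\qquad\text{for all }\lambda>0,\ x\in B_R\cap H_\lambda. \tag{5}$$

Now let $|z|<|x|<R$. The hypotheses are invariant under orthogonal maps, so we may take the first axis in the direction of $x-z$. Then $z=x^\lambda$ and $x\in H_\lambda$ for

$$\lambda=\frac{|x|^2-|z|^2}{2|x-z|}>0.$$

By (5), $u(x)<u(z)$. By continuity, $u(x)\le u(z)$ also when $|z|=|x|$, and exchanging $x$ and $z$ gives equality in that case. Thus $u$ is radial and strictly decreasing in $B_R$. ∎

## 4. The companion theorems

### Systems

**Theorem 2** ([FW, Theorem 1.3]). *Let $\alpha_1,\alpha_2\in(0,1)$. Let $f_1,f_2$ be locally Lipschitz and nondecreasing on $[0,\infty)$, and let $g_1,g_2$ be radial and nonincreasing. Suppose $u_1,u_2$ are positive in $B_1$, vanish outside it, and are classical solutions of*

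$$(-\Delta)^{\alpha_1}u_1=f_1(u_2)+g_1,\qquad(-\Delta)^{\alpha_2}u_2=f_2(u_1)+g_2\qquad\text{in }B_1.$$

*Then both are radial and strictly decreasing in $B_1$.*

**Proof.** Take $R=1$, and give the index $i$ to the objects of Section 2 built from $u_i$ and $\alpha_i$. Put $M=\max(M_1,M_2)$ and $m=\min(m_1,m_2)$. Facts (a) and (b) hold for each $u_i$. Let $L>0$ be a Lipschitz constant for $f_1$ and $f_2$ on the ranges of $u_1$ and $u_2$.

Suppose $\lambda>0$ and $w_{i,\lambda}(x)=M(\lambda)$ for some $i$ and some $x\in B_1\cap H_\lambda$. Let $j$ be the other index. Then $M_i=M$, and (3) and the equation give

$$c_iM^{\theta_i}m^{1-\theta_i}<f_i(u_j(x))-f_i(u_j(x^\lambda))\le L\,w_{j,\lambda}(x)^+\le LM .$$

Hence $M/m>\kappa:=\min_i(c_i/L)^{1/(1-\theta_i)}$.

The continuous function $M/m$ on $(0,1]$ therefore omits $(0,\kappa]$. It vanishes at $1$, so it vanishes identically, and no such $i$ and $x$ exist. This is (5) for both functions, and the last paragraph of Section 3 applies. ∎

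### The whole space

**Theorem 3.** *Let $f$ be locally Lipschitz on $(0,\infty)$, and suppose that, for some $C,\gamma,s_0>0$,*

$$\frac{f(t)-f(s)}{t-s}\le C(s+t)^\gamma\qquad\text{for }0<s<t<s_0 .$$

*Let $u>0$ be a classical solution of $(-\Delta)^\alpha u=f(u)$ in $\mathbb R^N$ with $u(x)=o(|x|^{-2\alpha/\gamma})$ at infinity. Then $u$ is radial and strictly decreasing about some point.*

This contains [FW, Theorem 1.2], which assumes $u=O(|x|^{-q})$ for some $q>\max\{2\alpha/\gamma,\,N/(\gamma+2)\}$.

**Proof.** There is $C_1>0$ such that

$$f(t)-f(s)\le C_1t^\gamma(t-s)\qquad\text{for }0<s\le t\le\max u .$$

For $t<s_0$ this follows from the hypothesis. For $t\ge s_0$ it holds because the difference quotients of $f$ are bounded above on $(0,s_0/2]$ and on $[s_0/2,\max u]$, hence on their union.

Put $V=C_1u^\gamma$. At any $x\in H_\lambda$ where $M(\lambda)$ is attained, the equation gives

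$$D\le V(x)M(\lambda). \tag{6}$$

The function $\phi=(u-\frac12\max u)^+$ is nonzero and compactly supported. Translate so that $\int z\,\phi(z)\,dz=0$. Take any $R$ so large that $\operatorname{supp}\phi\subset B_R$ and $V(x)<a|x|^{-2\alpha}$ for $|x|\ge R$. These conditions are invariant under orthogonal maps. We check (a)–(c) for $0<\lambda\le R$.

(a) If $m(\lambda)=0$, then $u(z)\le u(z^\lambda)$ for all $z\in B_R$ with $z_1<\lambda$. Hence $\phi(z)\le\phi(z^\lambda)$ whenever $z_1<\lambda$. This gives the contradiction

$$0<\lambda\int\phi=\int(\lambda-z_1)\phi(z)\,dz=\int_{z_1<\lambda}(\lambda-z_1)\big(\phi(z)-\phi(z^\lambda)\big)\,dz\le0 .$$

(b) Let $M(\lambda)>0$ be attained at $x\in H_\lambda$. Apply (2) in any ball centered at $0$ that contains $x$, recalling that $a$ does not depend on the radius. With (6) and $d<|x|$, this gives $V(x)\ge ad^{-2\alpha}>a|x|^{-2\alpha}$. So $x\in B_R$.

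(c) This follows from (6), with $\beta=1$ and $L=\max V$.

The rest of Section 3 uses only (a)–(c) and orthogonal invariance. So $u$ is radial and strictly decreasing in $B_R$ for every large $R$. ∎

The variant for non-homogeneous kernels in Section 6 of [FW] is not treated here.

## References

These are cited for credit and comparison only.

- **[BN]** H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).
- **[CL]** W. Chen, C. Li, *Maximum principles for the fractional p-Laplacian and symmetry of solutions*, Adv. Math. 335 (2018).
- **[CLL]** W. Chen, C. Li, Y. Li, *A direct method of moving planes for the fractional Laplacian*, Adv. Math. 308 (2017).
- **[CV]** P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012).
- **[FW]** P. Felmer, Y. Wang, *Radial symmetry of positive solutions to equations involving the fractional Laplacian*, arXiv (2013); Commun. Contemp. Math. 16 (2014).
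- **[GNN]** B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry and related properties via the maximum principle*, Comm. Math. Phys. 68 (1979).
- **[GS]** N. Guillen, R. Schwab, *Aleksandrov–Bakelman–Pucci type estimates for integro-differential equations*, Arch. Ration. Mech. Anal. 206 (2012).
- **[JW]** S. Jarohs, T. Weth, *Symmetry via antisymmetric maximum principles in nonlocal problems of variable order*, Ann. Mat. Pura Appl. 195 (2016).
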